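# One measurement at a time: optimal recovery of moving measures by optimal transport regularization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bredies and Fanzon proposed to reconstruct a moving object from undersampled data by penalizing its optimal transport action. We prove that this convex program recovers the object at the best possible rate, up to logarithms, even if only one random Fourier coefficient is measured at each of $n$ times. The transport error is $s/n$ for $s$ particles of finite action, and $n^{-1/(k+1)}$ for $k$-dimensional objects. For smoothly moving particles it improves to $(s/n)^2$, provided the action is tapered at the two end times or the object is at rest there. Velocities and growth rates are then recovered with error $s/n$. We prove matching lower bounds and obtain minimax rates under Gaussian noise.

## 1. Introduction

In dynamic MRI the object moves while it is measured, so the data at any one instant are far from determining it. Bredies and Fanzon [3] proposed to recover the object, its velocity and its growth rate together, by penalizing the Benamou–Brenier or Wasserstein–Fisher–Rao action. We determine whether this returns the true motion, and from how many measurements.

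**Previous results.**

- The paper [3] proves existence, stability, and convergence without a rate to *some* solution of minimal energy. Its uniqueness theorem requires the data at almost every instant to determine the object.
- Later work gives sparse minimizers, algorithms and numerical evidence of recovery [4, 5], an extension to BV curves [8], and variational convergence for PET in the infinite-data limit [14].
- Alberti, Ammari, Romero and Wintz [1] and Holler, Schlüter and Wirth [10] prove exact and stable recovery for different programs, posed in phase space. They assume straight trajectories, and that several snapshots can each be reconstructed from their own data.
- Mis and de Hoop [15] treat paths in or near a finite-dimensional family. Their single-sensor result uses a sensor trajectory that depends on the unknown path.
- For *static* measures, separated spikes can be super-resolved [7], even from nearly $s$ random Fourier samples [19, 16]. Indyk and Price [11] give sparse recovery in Wasserstein distance with specially designed measurements.

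To my knowledge, no bound on the reconstruction error in terms of the number of measurements was known for the method of [3].

**What is new.** We prove one error estimate, Theorem 1, valid for all motions simultaneously. With one Fourier sample at each of $n$ times it gives the following rates. Each is optimal up to logarithms.

| Object and motion | Data | Error in the measure | Error in velocity and growth |
|---|---|---|---|
| $s$ particles, finite action | exact | $s/n$ | – |
| $s$ particles, smooth motion | exact | $(s/n)^2$ | $s/n$ |
| dimension $k$, finite action | exact | $n^{-1/(k+1)}$ | – |
| fixed $s$, finite action, varying mass | Gaussian noise | $n^{-1/3}$ | – |
| fixed $s$, smooth motion, varying mass | Gaussian noise | $n^{-2/5}$ | $n^{-1/5}$ |

For exact data, one choice of parameters achieves the first three rows without knowing $s$, $k$ or the smoothness. For separated particles the frequency cutoff can stay fixed.

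The second row shows that the program compensates for the unknown motion. By contrast, a reconstruction consisting of $n$ still frames has error at least $c/n$, even for one particle moving at constant speed.

## 2. Setting and results

Let $B_r$ be the closed centred ball of radius $r$ in $\mathbb R^d$. Let $\Omega\subset B_1$ be the closure of a domain, and fix $\delta\in(0,\infty]$. Write
$$\langle\xi\rangle=1+|\xi|,\qquad \widehat h(\xi)=\int e^{-i\xi\cdot x}\,dh(x).$$
Constants $c,C>0$ depend only on $d,\Omega,\delta$, on $c_0$ in (2), and on the class parameters $M,k$ where these occur.

### Motions

A *motion* $U=(\rho,v,g)$ consists of a narrowly continuous curve $(\rho_t)_{t\in[0,1]}$ of finite nonnegative measures on $\Omega$, and fields $v,g\in L^2(d\rho_t\,dt)$, such that
$$\Big[\int\psi\,d\rho_t\Big]_{t_0}^{t_1}=\int_{t_0}^{t_1}\!\!\int(\partial_t\psi+v\cdot\nabla\psi+g\psi)\,d\rho_t\,dt \tag{1}$$
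for all $t_0,t_1$ and all $C^1$ functions $\psi$. These are the finite-energy solutions of the continuity equation in [3, Proposition 2.4]. The *mass* of $U$ is $\sup_t\rho_t(\Omega)$. Its action with time weight $w$ is
$$\mathcal A_w(U)=\frac12\int_0^1w(t)\int(|v|^2+\delta^2g^2)\,d\rho_t\,dt .$$
If $\delta=\infty$, we require $g=0$, set $\delta^{-2}=0$, and omit the growth terms.

We allow two weights: $w\equiv1$, as in [3], and the *taper* $w(t)=n^{-1}+t(1-t)$. Put $\Theta^2=\int_0^1dt/w$. Then $\Theta=1$ in the first case and $1\le\Theta^2\le C\log n$ in the second.

### Measurements

Let $n\ge3$ be the number of time slots and $N\ge3$ the frequency cutoff. Put $\ell=\log(nN)$. Let $\kappa_i$ be a fixed probability measure on the slot $[\frac{i-1}n,\frac in]$. Let $\sigma_1,\dots,\sigma_n$ be independent random probability measures on $B_N$ with
$$\mathbb E\,\sigma_i\ \ge\ \frac{c_0}{\log N}\,\langle\xi\rangle^{-d}\,d\xi\quad\text{on }B_N. \tag{2}$$
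There are two main examples.

- **Single samples.** Here $\kappa_i=\delta_{i/n}$ and $\sigma_i=\delta_{\xi_i}$, where $\xi_i$ has density proportional to $\langle\xi\rangle^{-d}$. This is variable-density sampling, as in [12].
- **Radial MRI with one spoke per slot.** Here $\sigma_i$ lives on a uniformly random diameter of $B_N$, with density proportional to $\langle\xi\rangle^{-1}$ along it.

Given data $y_i\in L^2(\kappa_i\otimes\sigma_i)$, define
$$R(U)^2=\frac1n\sum_{i=1}^n\iint\frac{|\widehat{\rho_t}(\xi)-y_i(t,\xi)|^2}{\langle\xi\rangle^2}\,d\sigma_i(\xi)\,d\kappa_i(t),$$
$$J(U)=\tfrac12R(U)^2+\alpha\,\mathcal A_w(U)+\beta\int_0^1\rho_t(\Omega)\,dt .$$
For $w\equiv1$ and uniform $\kappa_i$, this is the MRI functional of [3, Section 5], with one coil that is constant on $\Omega$ and sampling measures $\langle\xi\rangle^{-2}\sigma_i$.

The truth $U^\dagger$ is a motion of mass at most 1. A *reconstruction* is any motion $U$ of mass at most 2 with $J(U)\le J(U^\dagger)$. This includes every minimizer of $J$ under the convex mass constraint.

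### Errors

The flat norm is
$$\|h\|_\flat=\sup\Big\{\int f\,dh:\ |f|\le1,\ \operatorname{Lip}f\le1\Big\}.$$
For two measures of equal mass on $\Omega$ it gives the Wasserstein-1 distance. To allow a fixed cutoff we use a slightly weaker norm:
$$|f|_N=\max\big(\|f\|_\infty,\|\nabla f\|_\infty,N^{-1}\|\nabla^2f\|_\infty\big),\qquad \|h\|_N=\sup_{f\in C^2,\ |f|_N\le1}\int f\,dh .$$
Call a set *separated* if its points are at least $K/N$ apart. The constant $K=K(d)\ge8$ is fixed in Lemma 5.

We check in Section 7 that, for $h$ of total variation at most 3,
$$\|h\|_N\le\|h\|_\flat\le C\big(\|h\|_N+\sqrt{\|h\|_N/N}\,\big)\le C\big(\|h\|_N+N^{-1}\big). \tag{3}$$
We also check that
$$\|\mu-\nu\|_\flat\le C\|\mu-\nu\|_N\quad\text{if $\mu$ and $\nu$ each have separated support.} \tag{4}$$
So for large $N$ our estimates hold in the flat norm. For fixed $N$ and separated particles, they hold in the flat norm after replacing each $\rho_t$ by a $\|\cdot\|_N$-nearest measure with separated support.

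Define
$$\mathrm{Err}_0=\int_0^1\|\rho_t-\rho_t^\dagger\|_N\,dt,$$
$$\mathrm{Err}_1=\int_0^1\big\|(\mathrm{id},v_t,g_t)_\#\rho_t-(\mathrm{id},v_t^\dagger,g_t^\dagger)_\#\rho_t^\dagger\big\|_\flat\,dt .$$
The second compares the joint distributions of position, velocity and growth rate. Both errors are at most 3.

### The main estimate

We measure the spatial complexity of the truth as follows. With $\omega(r)=\min(r,Nr^2)$, let
$$e_s=\sup_t\ \inf_S\int\omega(\operatorname{dist}(x,S))\,d\rho_t^\dagger ,$$
where $S\subset B_1$ is separated and $1\le|S|\le s$. Let $q_s(\nu)=\inf_{|S|\le s}\int\operatorname{dist}(x,S)\,d\nu$ be the usual quantization error. Passing to a maximal separated subset gives
$$e_s\le\sup_tq_s(\rho_t^\dagger)+K/N. \tag{5}$$

We measure smoothness of the motion through potentials. A *potential* is a function $\varphi$ on $[0,1]\times\mathbb R^d$ such that $\varphi$ and $\nabla\varphi$ are $C^1$ and
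$$\|\varphi\|:=\sup_t\max\big(|\varphi_t|_N,\ |\nabla\varphi_t|_N,\ |\partial_t\varphi_t|_N\big)<\infty .$$
Put $v^\varphi=\nabla\varphi$ and $g^\varphi=\delta^{-2}\varphi$, and define
$$D_\varphi(U)=\frac12\int_0^1w\int\big(|v-v^\varphi|^2+\delta^2|g-g^\varphi|^2\big)\,d\rho_t\,dt .$$

**Theorem 1.** There is a constant $C_0\ge 3$ such that, with probability at least $1-n^{-10}$ over the $\sigma_i$, the following holds simultaneously for all truths, data and reconstructions, and all parameters below.

Let $s,m$ be positive integers with $C_0s\ell^5\le m\le n$, and put $\tau=m/n$. Let $0<\alpha\le\tau^2/(s\ell^2)$ and $\beta\ge0$. Then, for every potential with $2\tau\|\varphi\|\le\min(1,\delta^2)$,
$$\Theta^{-1}\mathrm{Err}_0+\tau D_\varphi(U)^{1/2}\le C\mathcal E, \tag{6}$$
where
$$\mathcal E=\tau D_\varphi(U^\dagger)^{1/2}+\tau^2\Lambda+e_s+\frac{\tau}{\sqrt\alpha}R(U^\dagger),$$
$$\Lambda=\Theta\Big(\frac\beta\alpha+\|\varphi\|+\|\varphi\|^2\Big)+\sqrt{\frac{w(0)}\tau}\,\big(|\varphi_0|_N+|\varphi_1|_N\big).$$
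Moreover:

(i) For single samples with independent centred complex Gaussian noise of variance $\varsigma^2$, the last term of $\mathcal E$ may be replaced by $\Theta\tau^2\alpha^{-1}\varsigma\sqrt{\ell/m}$. The probability is then over both design and noise.

(ii) If $w\equiv1$, then $\sup_t\|\rho_t-\rho_t^\dagger\|_N\le C\mathcal E/\sqrt\tau$. If also $\mathcal E\le c\sqrt\tau$, the mass constraint on $U$ can be dropped.

### Optimal rates

Call $U^\dagger$ *$s$-sparse* if every $\rho_t^\dagger$ has at most $s$ atoms and no other mass, and either all its supports are separated or $N\ge n^2$. In the latter case particles may collide, split and merge. Fix $M>0$ and consider three classes.

- **(a)** $s$-sparse motions with $\mathcal A_1(U^\dagger)\le M$.
- **(b)** $s$-sparse motions with $(v^\dagger,g^\dagger)=(v^\varphi,g^\varphi)$ for a potential with $\|\varphi\|\le M$.
- **(c)** For $0<k\le d$ and $N\ge n$: motions with $\mathcal A_1(U^\dagger)\le M$ and $q_j(\rho_t^\dagger)\le Mj^{-1/k}$ for all $j,t$.

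Class (c) covers measures on curves ($k=1$), on surfaces ($k=2$), and arbitrary measures ($k=d$), with suitable $M$.

Class (b) covers every $s$-sparse system $\sum_ja_j(t)\delta_{\gamma_j(t)}$ with non-colliding $C^2$ paths and positive $C^2$ masses, with $M$ independent of $n$ and $N$. Indeed, take
$$\varphi=\sum_j\chi(x-\gamma_j)\big(\delta^2\dot a_j/a_j+\dot\gamma_j\cdot(x-\gamma_j)\big),$$
where $\chi$ is a cutoff of small support that equals 1 near 0.

**Theorem 2 (upper bounds).** Let the data be exact, let $0<\alpha\le n^{-2}$ and $0\le\beta\le\alpha$, and put $\tau_s=s\ell^5/n$. On the event of Theorem 1:

- In class (a), $\mathrm{Err}_0\le C\Theta\tau_s$.
- In class (b), $\mathrm{Err}_0\le C\Theta^2\tau_s^2$ and $\mathrm{Err}_1\le C\Theta^2\tau_s$, if $w$ is the taper or $\varphi_0=\varphi_1=0$. Otherwise the bounds are $C\tau_s^{3/2}$ and $C\tau_s^{1/2}$.
- In class (c), $\mathrm{Err}_0\le C\Theta(\ell^5/n)^{1/(k+1)}$.

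**Theorem 3 (lower bounds).** Fix any $n$ measurements $\iint f_i(t,x)\,d\rho_t\,d\lambda_i(t)$, with $f_i$ continuous and complex-valued and $\lambda_i$ finite measures on $[0,1]$. Fix any reconstruction rule.

If $n\ge s^{1+1/d}$ and $N\ge Cs^{1/d}$, the worst-case errors satisfy $\mathrm{Err}_0\ge cs/n$ in class (a). In class (b) they satisfy $\mathrm{Err}_0\ge c(s/n)^2$ and $\mathrm{Err}_1\ge cs/n$.

In class (c), the worst-case error satisfies $\mathrm{Err}_0\ge cn^{-1/(k+1)}$.

**Theorem 4 (Gaussian noise).** Fix $s$ and $\varsigma>0$ in the setting of Theorem 1(i). For suitable $\alpha,\beta$, the following hold with probability at least $1-n^{-10}$, up to constants and powers of $\ell$:

- In class (a), $\mathrm{Err}_0\lesssim n^{-1/3}$.
- In class (b), with the taper, $\mathrm{Err}_0\lesssim n^{-2/5}$ and $\mathrm{Err}_1\lesssim n^{-1/5}$.

If $\delta<\infty$, no estimator improves these exponents.

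## 3. A static inequality

Put
$$\|h\|_H^2=\int_{B_N}|\widehat h(\xi)|^2\langle\xi\rangle^{-d-2}\,d\xi .$$
This weak norm controls the transport error *linearly* when the measures are nonnegative and one of them is nearly sparse.

**Lemma 5.** For a suitable $K=K(d)$, let $S\subset B_1$ be separated with $1\le|S|\le s$. Then all finite nonnegative measures $\mu,\nu$ on $\Omega$ satisfy
$$\|\mu-\nu\|_N\le C\sqrt{s\log N}\,\|\mu-\nu\|_H+C\int\omega(\operatorname{dist}(x,S))\,d\nu .$$

*Proof.* Write $\mathsf d=\operatorname{dist}(\cdot,S)$ and $r=1+d/2$. Given $|f|_N\le1$, we construct a real Schwartz function $G$ with spectrum in $B_N$ such that
$$\|G\|_{H^r}\le C\sqrt{s\log N},\qquad 0\le G-f\le C\omega(\mathsf d)\ \text{ on }B_1 . \tag{7}$$
This suffices. Positivity gives
$$\int f\,d(\mu-\nu)\le\int G\,d(\mu-\nu)+\int(G-f)\,d\nu ,$$
and the first term on the right is at most $C\|G\|_{H^r}\|\mu-\nu\|_H$.

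After multiplying by a cutoff, we may assume that $f$ is supported in $B_2$ and $|f|_N\le C$.

*Step 1: a majorant up to an error $1/N$.* We use a Whitney-type regularization, which keeps the fine scales of $f$ only near $S$.

Let $j_*=\lceil\log_2N\rceil$, and let $f_j$ be the mollification of $f$ at scale $2^{-j}$. Since $f$ is Lipschitz, for large $C_1$ the functions
$$b_j=C_12^{-j}-(f_j-f_{j-1})$$
are nonnegative. They satisfy $\|\nabla^ib_j\|_\infty\le C2^{j(i-1)}$ for $0\le i\le d+2$.

Choose cutoffs $0\le\chi_j\le1$ that equal 1 on $\{\mathsf d\le2^{-j}\}$, vanish on $\{\mathsf d\ge3\cdot2^{-j}\}$, and satisfy $\|\nabla^i\chi_j\|_\infty\le C2^{ji}$. Let $\chi$ be a fixed cutoff equal to 1 on $B_2$. Set $u_j=\chi_jb_j$ and
$$G_0=f_0+\sum_{j=1}^{j_*}\big(C_12^{-j}\chi-u_j\big).$$
On $B_2$ we have
$$G_0-f_{j_*}=\sum_j(1-\chi_j)b_j\in[0,C\mathsf d].$$
Also $\|\nabla^2G_0\|_\infty\le CN$.

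The support of $u_j$ has volume at most $Cs2^{-jd}$. Hence $\|u_j\|_{L^2}\le C\sqrt s\,2^{-jr}$ and $\|u_j\|_{H^{2r}}\le C\sqrt s\,2^{jr}$. For $i\le j$ this gives
$$|(u_i,u_j)_{H^r}|\le\|u_i\|_{H^{2r}}\|u_j\|_{L^2}\le Cs\,2^{-r(j-i)} .$$
Summing, $\|G_0\|_{H^r}^2\le Cs\log N$.

Let $G_1=G_0*N^d\psi(N\cdot)$, where $\psi$ is a real even Schwartz function with integral 1 and spectrum in $B_1$. Then $G_1$ obeys the same Sobolev bound, and $\|G_1-G_0\|_\infty\le C/N$ by Taylor's formula. Thus $Z=G_1-f$ satisfies
$$-C/N\le Z\le C(\mathsf d+1/N)\ \text{ on }B_2,\qquad\|\nabla^2Z\|_\infty\le CN. \tag{8}$$
Taylor's formula on balls of radius $1/N$ now gives $N|Z|+|\nabla Z|\le C$ on $S$.

*Step 2: removing the error.* We use kernel interpolation in the manner of [7]. Let $\Gamma$ be the Fourier transform of a smooth radial probability density supported in $B_{1/2}$. Then:

- $\Gamma(0)=1$, $\nabla\Gamma(0)=0$, and $\nabla^2\Gamma(0)$ is invertible;
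- $\Gamma\ge1/2$ on $B_1$;
- $1-\Gamma(y)\asymp\min(1,|y|^2)$.

Consider functions
$$P(y)=\sum_{x\in S}\big(a_x\Gamma(y-Nx)+a'_x\cdot\nabla\Gamma(y-Nx)\big).$$
The points of $NS$ are at least $K$ apart and $\Gamma$ decays rapidly. So on the Voronoi cell of $Nx$, the terms belonging to the other points have total $C^2$ norm at most $o(1)$ times the largest coefficient. Here $o(1)\to0$ as $K\to\infty$, uniformly in $S$.

The map from coefficients to $(P(Nx),\nabla P(Nx))_{x\in S}$ is therefore an $o(1)$ perturbation, in the maximum norm, of the block-diagonal map with blocks $\operatorname{diag}(1,\nabla^2\Gamma(0))$. For large $K$, bounded data can thus be interpolated with bounded coefficients. Such an interpolant has $\|P\|_{C^2}\le C$ and $\|P\|_{L^1}\le Cs$, hence $\|P\|_{L^2}\le C\sqrt s$.

Let $P_1$ interpolate the data $(NZ(x),\nabla Z(x))$. Then $Z-N^{-1}P_1(N\cdot)$ vanishes together with its gradient on $S$. By (8),
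$$-C\min(N^{-1},N\mathsf d^2)\le Z-N^{-1}P_1(N\cdot)\le C\omega(\mathsf d)\quad\text{on }B_1 .$$

Let $P_2$ interpolate the data $(1,0)$. On the convex Voronoi cell of $Nx$, the difference $P_2-\Gamma(\cdot-Nx)$ is $o(1)$ in $C^2$. It vanishes together with its gradient at $Nx$. For large $K$ it follows that
$$1-P_2(N\cdot)\asymp\min(1,N^2\mathsf d^2).$$

For large $C_2$, the function
$$G=G_1-N^{-1}P_1(N\cdot)+C_2N^{-1}\Gamma\cdot\big(1-P_2(N\cdot)\big)$$
therefore satisfies the pointwise bounds in (7). Its spectrum lies in $B_N$. The terms containing $P_1$ and $P_2$ have $H^r$ norm at most $CN^{r-1-d/2}\sqrt s=C\sqrt s$. ∎

## 4. A sampling lemma

The next lemma is a one-sided restricted isometry bound. It combines Maurey's empirical method with a decomposition into level sets, following ideas of [17, 2, 9]. We give a proof because our samples are measures and are not identically distributed.

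**Lemma 6.** Let $\pi_1,\dots,\pi_m$, with $m\ge3$, be independent random probability measures on a common space. Put
$$|F|_i=\|F\|_{L^2(\pi_i)},\qquad Q(F)=\frac1m\sum_i|F|_i^2,\qquad\bar Q(F)=\frac1m\sum_i\int|F|^2\,d(\mathbb E\pi_i).$$
Let $\mathcal G$ be a fixed finite set of measurable complex functions bounded by 1, and let $x\ge1$. With probability at least $1-me^{-x}$, every $F\in\operatorname{conv}\mathcal G$ satisfies
$$\bar Q(F)\le CQ(F)+\frac Cm\big(\log^2m\,\log|\mathcal G|+x\big).$$

*Proof.* Let $\theta$ range over $1,\frac12,\frac14,\dots$, stopping at the first value $\theta_*\le m^{-1/2}$. There are at most $\min(m,C\log m)$ values. Let $p=\lceil16\theta^{-2}\log m\rceil$, and let $\mathcal G_\theta$ be the set of averages of $p$ elements of $\mathcal G$.

For $G\in\mathcal G_\theta$, the count $Y(G)=\#\{i:|G|_i>2\theta\}$ is a sum of independent Bernoulli variables. Thus $\mathbb Ee^{-Y}\le e^{-\mathbb EY/2}$. By Markov's inequality and a union bound, with the stated probability,
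$$\mathbb EY(G)\le2Y(G)+2p\log|\mathcal G|+2x\quad\text{for all }\theta\text{ and all }G\in\mathcal G_\theta . \tag{9}$$

Fix a realization satisfying (9), a function $F\in\operatorname{conv}\mathcal G$, and a value $\theta$. Let $G$ be the average of $p$ independent draws from $\mathcal G$ with mean $F$.

In the $L^2$ norm of any probability measure, $\mathbb E\|G-F\|\le p^{-1/2}\le\theta/2$. Changing one draw changes $\|G-F\|$ by at most $2/p$. McDiarmid's inequality gives
$$\mathbb P(\|G-F\|>\theta)\le e^{-p\theta^2/8}\le m^{-2}.$$

Let primes refer to an independent copy of the $\pi_i$. The quantity
$$\#\{i:|G-F|_i>\theta\}+\sum_i\mathbb P'(|G-F|_i'>\theta)$$
has mean at most $2/m<1$ over $G$. Choose $G\in\mathcal G_\theta$ for which it is less than 1. Then (9) yields
$$\sum_i\mathbb P'(|F|'_i>3\theta)\le1+2\,\#\{i:|F|_i>\theta\}+2p\log|\mathcal G|+2x .$$
Multiply by $\theta^2/m$ and sum over $\theta$. The claim follows because, for $z\in[0,1]$,
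$$z^2\le9\theta_*^2+36\sum_\theta\theta^2\mathbf 1_{z>3\theta},\qquad\sum_\theta\theta^2\mathbf 1_{z>\theta}\le\tfrac43z^2 .\qquad∎$$

## 5. Motion-compensated stability

Treating the object as static during a time window causes an error proportional to the distance it travels. The next proposition charges only for motion *relative to a smooth flow*. It holds for all such flows at once, so the flow need not be known.

A *window* $I$ is a union of $m_I$ consecutive slots. For motions $U,U^\dagger$, put
$$h_t=\rho_t-\rho_t^\dagger,\qquad F(t,\xi)=\widehat{h_t}(\xi)/\langle\xi\rangle,\qquad W_I=\sup_{t\in I}\|h_t\|_N .$$
Let $Q_I,\bar Q_I$ be the forms of Lemma 6 for the measures $\kappa_i\otimes\sigma_i$ of the slots in $I$. For a potential $\varphi$, put
$$\eta_I=|I|^2(\|\varphi\|+\|\varphi\|^2)+\sum_{U,\,U^\dagger}\int_I\!\int\big(|v-v^\varphi|+|g-g^\varphi|\big)\,d\rho_t\,dt ,$$
where the sum has one term for each motion.

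**Proposition 7.** With probability at least $1-n^{-11}$,
$$W_I\le C\big(\sqrt s\,\ell\,Q_I(F)^{1/2}+\eta_I+e_s\big). \tag{10}$$
This holds simultaneously for all $s$, all windows with $m_I\ge C_0s\ell^5$, all pairs of motions of mass at most 2, and all potentials with $|I|\,\|\varphi\|\le\min(1,\delta^2)$.

*Proof. Step 1: a transport formula.* For $z=(x,p,\gamma)\in\mathbb R^{2d+1}$, define
$$T_\theta f(z)=e^{\theta\gamma}f(x+\theta p).$$
Then $\partial_\theta T_\theta f=\gamma T_\theta f+p\cdot\nabla_xT_\theta f$. The map
$$z_u(x)=\big(x,\ |I|v_u^\varphi(x),\ |I|g_u^\varphi(x)\big)$$
sends $B_2$ into $\mathcal Z=B_2\times B_1\times[-1,1]$.

Fix $t\in I$ and $f\in C^2$. Let $\theta=(t-u)/|I|$ and $\psi(u,x)=T_\theta f(z_u(x))$. Then $\psi(t,\cdot)=f$, and the chain rule gives
$$\begin{aligned}\partial_u\psi+v\cdot\nabla\psi+g\psi={}&(g-g^\varphi)\,T_\theta f+(v-v^\varphi)\cdot\nabla_xT_\theta f\\&+|I|\big((\partial_u+v\cdot\nabla)v^\varphi\big)\cdot\nabla_pT_\theta f\\&+|I|\big((\partial_u+v\cdot\nabla)g^\varphi\big)\,\partial_\gamma T_\theta f .\end{aligned}$$
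The four coefficients do not depend on $t$ or $f$. Writing $v=v^\varphi+(v-v^\varphi)$ shows that they are bounded by
$$C\big(|v-v^\varphi|+|g-g^\varphi|+|I|(\|\varphi\|+\|\varphi\|^2)\big).$$

Apply (1) to both motions and subtract. Let $\partial_0$ be the identity and $\partial_1,\dots,\partial_{2d+1}$ the derivatives in $z$. We obtain signed measures $\nu_j$ on $I\times\mathcal Z$, of total variation at most $C\eta_I$, such that for all $t_0,t\in I$ and all $f$,
$$\int f\,dh_t=\int (T_{(t-t_0)/|I|}f)\circ z_{t_0}\,dh_{t_0}+\sum_j\int_{[t_0,t]\times\mathcal Z}\partial_jT_{(t-u)/|I|}f(z)\,d\nu_j(u,z). \tag{11}$$
The time integral is oriented if $t<t_0$.

Let $\mathcal L$ consist of the operators $\partial_j$ for $j\ge0$ and $N^{-1}\partial_i\partial_j$ for $i,j\ge1$. Use the chain rule and a cutoff in $x$ that equals 1 on $B_1$ and is supported in $B_2$. For every $C^2$ function $\Phi$, this gives
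$$\Big|\int\Phi\circ z_{t_0}\,dh_{t_0}\Big|\le C\|h_{t_0}\|_N\max_{L\in\mathcal L}\sup_{\mathcal Z}|L\Phi| . \tag{12}$$
If $|f|_N\le1$ and $|\theta|\le1$, then $|LT_\theta f|\le C$ on $\mathcal Z$. Hence (11) and (12) imply
$$W_I\le C\Big(\inf_{t\in I}\|h_t\|_N+\eta_I\Big). \tag{13}$$

*Step 2: a dictionary independent of the motion.* Let $f_\xi(x)=e^{-i\xi\cdot x}/\langle\xi\rangle$. Then $|f_\xi|_N\le1$ for $\xi\in B_N$. Call *atoms* the functions
$$(t,\xi)\longmapsto\pm c\,\mathbf 1_{t\ge u}\,\big(LT_{(t-u)/|I|}f_\xi\big)(z),\qquad u\in I,\ z\in\mathcal Z,\ L\in\mathcal L,$$
on $I\times B_N$. Here $c$ is chosen so that all atoms are bounded by 1.

Take $t_0=\min I$. By the Hahn–Banach and Riesz theorems, the functional in (12) has the form $\sum_L\int_{\mathcal Z}L\Phi\,d\mu_L$, where the $\mu_L$ have total variation at most $CW_I$. Now apply (11) to $f=f_\xi$. It shows that $F$ is $M_I$ times a probability mixture of atoms, where
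$$M_I=C(W_I+\eta_I).$$

We next discretize the atoms. Without the indicator, they are $CnN$-Lipschitz in $(u,z)$. To handle the indicator, group the values of $u$ according to the integer $\lfloor4n^2\sum_i\kappa_i([u,1])\rfloor$. Two indicators in one group are within $1/(2n)$ in every $L^2(\kappa_i)$.

Thus there is a deterministic set $\mathcal G_I$ of at most $(nN)^C$ atoms that approximates each atom within $1/n$, simultaneously in all $L^2(\kappa_i\otimes\sigma)$. Here $i$ is any slot of $I$ and $\sigma$ is any probability measure on $B_N$. Consequently
$$F=M_I(F_1+F_2),\qquad F_1\in\operatorname{conv}\mathcal G_I,\qquad\|F_2\|_{L^2(\kappa_i\otimes\sigma)}\le1/n . \tag{14}$$

Apply Lemma 6 with $x=14\ell$ to each of the at most $n^2$ windows with $m_I\ge3$. With probability at least $1-n^{-11}$, every $F$ of the form (14) satisfies
$$\bar Q_I(F)\le CQ_I(F)+C\ell^3M_I^2/m_I . \tag{15}$$

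*Step 3: absorption.* By (2), $\inf_{t\in I}\|h_t\|_H^2\le C\ell\,\bar Q_I(F)$. Combining this with Lemma 5, (13) and (15) gives
$$W_I\le C\big(\sqrt s\,\ell\,Q_I(F)^{1/2}+\eta_I+e_s\big)+C\sqrt{s\ell^5/m_I}\,(W_I+\eta_I).$$
For large $C_0$, the last multiple of $W_I$ is absorbed on the left. ∎

## 6. Proof of Theorem 1

Partition the slots into windows with $m\le m_I<2m$. Let $w_I=|I|/\int_Iw^{-1}dt$, so that $w(0)\le w_I\le1$. For a family $x=(x_I)$, put
$$[x]^2=\sum_I|I|\,w_I\,x_I^2 .$$
Then
$$\sum_I|I||x_I|\le\Theta[x],\qquad\max_I|x_I|\le\frac{[x]}{\sqrt{\tau w(0)}} , \tag{16}$$
the first by Cauchy–Schwarz. Set
$$Q=\sum_I|I|\,Q_I(F),\qquad X^2=\tau^2\Big(\frac Q{2\alpha}+D_\varphi(U)\Big).$$

**The error is controlled by $X$.** Cauchy–Schwarz on each window and the mass bounds give
$$[\eta]\le C\big(\tau D_\varphi(U)^{1/2}+\tau D_\varphi(U^\dagger)^{1/2}+\tau^2\Lambda\big).$$
Since $\sqrt s\,\ell\le\tau/\sqrt\alpha$, Proposition 7 yields
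$$[W]+[\eta]\le C(X+\mathcal E). \tag{17}$$

**$X$ is controlled by the error.** This is a Bregman distance argument in the spirit of [6], but it needs no range condition on the measurement operator. Expand the squares in $D_\varphi$ and use (1) with $\psi=w\varphi$. For every motion,
$$D_\varphi(U)=\mathcal A_w(U)+\int_0^1\!\!\int q\,d\rho_t\,dt-\Big[w\int\varphi\,d\rho_t\Big]_0^1 ,$$
where
$$q=\partial_t(w\varphi)+\tfrac w2\big(|\nabla\varphi|^2+\delta^{-2}\varphi^2\big).$$
Since $|w|,|w'|\le1$ and $|f_1f_2|_N\le4|f_1|_N|f_2|_N$, we have $|q_t|_N\le C(\|\varphi\|+\|\varphi\|^2)$. Subtracting the identities for $U$ and $U^\dagger$ and using (16), we get
$$D_\varphi(U)-D_\varphi(U^\dagger)\le\mathcal A_w(U)-\mathcal A_w(U^\dagger)+C\Lambda[W]. \tag{18}$$

Let $\zeta_i=y_i-\widehat{\rho^\dagger_t}$ be the noise, and put
$$\Xi=\frac1n\sum_i\operatorname{Re}\iint F\,\overline{\zeta_i}\,\langle\xi\rangle^{-1}\,d\sigma_i\,d\kappa_i .$$
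Then $R(U)^2=Q-2\Xi+R(U^\dagger)^2$. So $J(U)\le J(U^\dagger)$ gives
$$\tfrac12Q+\alpha\big(\mathcal A_w(U)-\mathcal A_w(U^\dagger)\big)\le\Xi+\beta\Theta[W].$$
Together with (18), this implies
$$X^2\le\tau^2D_\varphi(U^\dagger)+\frac{\tau^2}\alpha\Xi+C\tau^2\Lambda[W]. \tag{19}$$

**Conclusion.** We have $\Xi\le R(U^\dagger)\sqrt Q$. Hence (17) and (19) give $X^2\le C\mathcal E(X+\mathcal E)$, and so $X+[W]\le C\mathcal E$. Since $\mathrm{Err}_0\le\Theta[W]$, this proves (6).

**Part (i).** Condition on the frequencies. For $a\in\mathcal G_I$, the average over the slots of $I$,
$$\frac1{m_I}\sum_i\operatorname{Re}\big(a(i/n,\xi_i)\overline{\zeta_i}\big)\langle\xi_i\rangle^{-1},$$
is a centred Gaussian of variance at most $\varsigma^2/m_I$. With probability at least $1-n^{-11}$, all these averages are at most $C\varsigma\sqrt{\ell/m_I}$, and $\max_i|\zeta_i|\le C\varsigma\sqrt\ell$. By (14) and (16),
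$$\Xi\le C\varsigma\sqrt{\ell/m}\;\Theta\big([W]+[\eta]\big).$$
Estimate (17) did not use the last term of $\mathcal E$. So (19) again gives $X^2\le C\mathcal E(X+\mathcal E)$, now with the modified $\mathcal E$.

**Part (ii).** The uniform bound follows from (16). Suppose that $J(U)\le J(U^\dagger)$ and that $U$ has mass greater than 2. The functional $J$ is convex in $(\rho,v\rho,g\rho)$. Hence some convex combination $\tilde U$ of $U$ and $U^\dagger$ is a reconstruction of mass exactly 2. Testing with $f=1$ gives
$$1\le\sup_t\|\tilde\rho_t-\rho_t^\dagger\|_N\le C\mathcal E/\sqrt\tau .$$
This is impossible if $\mathcal E\le c\sqrt\tau$ with $c$ small. ∎

## 7. The upper rates

**Proof of (3).** Let $|f|\le1$ and $\operatorname{Lip}f\le1$. Its mollification $f_r$ at scale $r\le1/N$ satisfies $\|f-f_r\|_\infty\le r$ and $|f_r|_N\le C/(Nr)$. Hence $\|h\|_\flat\le3r+C\|h\|_N/(Nr)$. Optimize over $r\le1/N$. The other two inequalities are immediate.

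**Proof of (4).** The union of two separated sets splits into clusters of one or two points. The clusters have diameter at most $1/N$ and mutual distance greater than $1/N$.

Take $f$ as above. On each cluster, $f-f_{1/N}$ agrees with an affine function that has slope at most 2 and size $O(1/N)$ nearby. Multiply these affine functions by cutoffs at scale $1/N$ with disjoint supports, and add them to $f_{1/N}$. The result agrees with $f$ on both supports and has $|\cdot|_N\le C$.

**The velocity error.** In the definition of $\mathrm{Err}_1$, replace both $(v,g)$ and $(v^\dagger,g^\dagger)$ by $(v^\varphi,g^\varphi)$. Cauchy–Schwarz bounds the cost of this replacement. The two resulting measures are push-forwards under the same $C(1+\|\varphi\|)$-Lipschitz map. With (3) we obtain
$$\mathrm{Err}_1\le C\Theta\big(D_\varphi(U)^{1/2}+D_\varphi(U^\dagger)^{1/2}\big)+C(1+\|\varphi\|)\big(\mathrm{Err}_0+\sqrt{\mathrm{Err}_0/N}\,\big). \tag{20}$$

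**Proof of Theorem 2.** Take $m=\lceil C_0s\ell^5\rceil$, so that $\tau\asymp\tau_s$. The errors are at most 3, so we may assume that $\Theta\tau$ is small. Then $m\le n$ and the restriction on $\varphi$ holds. Also $\alpha\le n^{-2}\le\tau^2/(s\ell^2)$. For $s$-sparse motions, either $e_s=0$ or, by (5), $e_s\le Kn^{-2}\le K\tau^2$.

In class (a), take $\varphi=0$. Then $\mathcal E\le C\tau$.

In class (b), take the given potential, so that $D_\varphi(U^\dagger)=0$. If $\varphi_0=\varphi_1=0$, or if $w(0)=1/n\le\tau$, then $\mathcal E\le C\Theta\tau^2$. Otherwise $\Theta=1$ and $\mathcal E\le C\tau^{3/2}$. Apply (6) and (20).

In class (c), we may assume $n\ge\ell^5$. Take $\varphi=0$ and $s=\lceil(n/\ell^5)^{k/(k+1)}\rceil$. By (5),
$$\mathcal E\le C(\tau+s^{-1/k})\le C(\ell^5/n)^{1/(k+1)}.\qquad∎$$

**Upper bounds in Theorem 4.** Take $\beta=\alpha=\tau^2/(s\ell^2)$. The noise term in Theorem 1(i) becomes $\Theta s\ell^{5/2}\varsigma/\sqrt{n\tau}$. Choose $\tau\asymp n^{-1/3}$ in class (a) and $\tau\asymp n^{-1/5}$ in class (b), and argue as above. If the condition $m\ge C_0s\ell^5$ fails, then $n$ is bounded by a constant times a power of $\ell$, and the claim is trivial. ∎

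## 8. The lower bounds

**Proof of Theorem 3.** In classes (a) and (b), put $k=d$. In class (c), put $s=\lfloor n^{k/(k+1)}\rfloor$.

Let $\Delta=c\,s^{-1/k}$ with $c$ small. Choose points $x_1,\dots,x_s$ of a grid with spacing $8\Delta$, inside a cube of side $C\Delta s^{1/d}$, such that $x_j+B_{4\Delta}\subset\Omega$. Let $p=\lceil4n/s\rceil$ and $T=1/p\asymp s/n$. The hypotheses give $T\le C\Delta$ and $N\Delta\ge c$.

*A family of motions.* Fix a nonzero $\vartheta\in C_c^\infty(0,1)$ with $0\le\vartheta\le1$, a unit vector $e$, and an amplitude $a\le\Delta$. For $b\in[-1,1]^{sp}$, set
$$\gamma_j^b(t)=x_j+a\sum_{i=0}^{p-1}b_{ji}\,\vartheta(pt-i)\,e,\qquad\rho_t^b=\frac1s\sum_j\delta_{\gamma_j^b(t)} .$$
The velocities are $\dot\gamma_j^b$ and the growth rate is 0. In cases (a) and (b) the supports are separated, because $N\ge Cs^{1/d}$.

*Two motions with the same data.* The $2n$-skeleton of the cube $[-1,1]^{sp}$ is $(2n-1)$-connected, and $b\mapsto-b$ acts freely on it. So there is a continuous odd map from the sphere $S^{2n}$ into this skeleton [13, Section 5.3].

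The data are a continuous function of $b$ with values in $\mathbb R^{2n}$. By the Borsuk–Ulam theorem, there is a point $b$ of the skeleton such that $\rho^b$ and $\rho^{-b}$ have the same data. At least $sp-2n\ge sp/2$ of its coordinates are $\pm1$.

*Their distance.* Let $\chi$ be a cutoff that equals 1 on $B_2$ and is supported in $B_3$. Put $\chi_j=\chi((\cdot-x_j)/\Delta)$. The test functions $\sum_j\pm\chi_j(x)\,(x-x_j)\cdot e$ have $|\cdot|_N\le C$. Choosing the signs at each time gives
$$\int_0^1\|\rho_t^b-\rho_t^{-b}\|_N\,dt\ge\frac cs\sum_j\int_0^1|\gamma_j^b-x_j|\,dt\ge ca .$$
Thus any rule has $\mathrm{Err}_0\ge ca$ on one of the two motions. It remains to choose $a$. Below, $c'$ is a small constant.

*Classes (a) and (c).* Take $a=c'T$. The action is then at most $M$. For $j\le s$, covering the cube gives
$$q_j(\rho_t^b)\le C\Delta(s/j)^{1/d}\le Mj^{-1/k},$$
since $k\le d$. For $j\ge s$ we have $q_j(\rho^b_t)=0$. So the motions belong to the class, and $\mathrm{Err}_0\ge cs/n$. In class (c), $s/n\asymp n^{-1/(k+1)}$.

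*Class (b).* Take $a=c'T^2$ and
$$\varphi=\sum_j\chi_j(x)\,\dot\gamma_j^b\cdot(x-\gamma_j^b).$$
Along the paths, $\varphi=0$ and $\nabla\varphi=\dot\gamma_j^b$. For $0\le i\le3$,
$$|\nabla^i\varphi|\le Cc'T\Delta^{1-i},\qquad|\nabla^i\partial_t\varphi|\le Cc'\Delta^{1-i}.$$
Since $T\le C\Delta$ and $N\Delta\ge c$, we get $\|\varphi\|\le M$ for small $c'$. Hence $\mathrm{Err}_0\ge cT^2$.

For small $c'$ all speeds are at most $\Delta$. Test with the bounded, $C$-Lipschitz functions
$$\sum_j\pm\chi_j(x)\max\big(-\Delta,\min(\Delta,v\cdot e)\big).$$
The $\mathrm{Err}_1$-distance between the two motions is then at least $\frac cs\sum_j\int|\dot\gamma_j^b|\,dt\ge cT$. ∎

**Lower bounds in Theorem 4.** Let $\delta<\infty$ and consider $\rho_t=a(t)\delta_{x_0}$ with $\frac14\le a\le\frac34$. This motion is in class (a) if $|a'|\le c$. It is in class (b), with $\varphi=\delta^2a'/a$, if also $|a''|\le c$.

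After removing known phases, the data are the values $a(i/n)$ plus Gaussian noise. Testing with $f=1$ turns any estimate of the motion into an estimator of $a$ with $L^1$ error at most $\mathrm{Err}_0$. Testing with $\max(-1,\min(1,g))$ gives an estimator of $a'$ with $L^1$ error at most $\mathrm{Err}_1$.

By Stone's theorem [18], the $j$-th derivative of a regression function with bounded $p$-th derivative cannot be estimated in $L^1$ faster than $n^{-(p-j)/(2p+1)}$. Take $(p,j)=(1,0)$, $(2,0)$ and $(2,1)$. ∎

## 9. Scope

The powers of $\ell$ and the constant $K$ are not optimized. The upper bounds for exact data hold for every design satisfying (2), including radial MRI. Optimality is claimed only for single samples, against nonadaptive designs. Under Gaussian noise we do not claim optimal dependence on $s$. Second-order rates for colliding particles are not proved here.

## References

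1. G. S. Alberti, H. Ammari, F. Romero, T. Wintz, *Dynamic spike superresolution and applications to ultrafast ultrasound imaging*, SIAM J. Imaging Sci. 12 (2019).
2. J. Bourgain, *An improved estimate in the restricted isometry problem*, Geometric Aspects of Functional Analysis, Springer, 2014.
3. K. Bredies, S. Fanzon, *An optimal transport approach for solving dynamic inverse problems in spaces of measures*, ESAIM: M2AN 54 (2020); arXiv:1901.10162.
4. K. Bredies, M. Carioni, S. Fanzon, F. Romero, *On the extremal points of the ball of the Benamou–Brenier energy*, Bull. Lond. Math. Soc. 53 (2021).
5. K. Bredies, M. Carioni, S. Fanzon, F. Romero, *A generalized conditional gradient method for dynamic inverse problems with optimal transport regularization*, Found. Comput. Math. 23 (2023).
6. M. Burger, S. Osher, *Convergence rates of convex variational regularization*, Inverse Problems 20 (2004).
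7. E. Candès, C. Fernandez-Granda, *Towards a mathematical theory of super-resolution*, Comm. Pure Appl. Math. 67 (2014).
8. M. Carioni, J. Lohmann, *Sparsity for dynamic inverse problems on Wasserstein curves with bounded variation*, arXiv:2505.07314.
9. I. Haviv, O. Regev, *The restricted isometry property of subsampled Fourier matrices*, SODA 2016.
10. M. Holler, A. Schlüter, B. Wirth, *Dimension reduction, exact recovery, and error estimates for sparse reconstruction in phase space*, arXiv:2112.09743.
11. P. Indyk, E. Price, *K-median clustering, model-based compressive sensing, and sparse recovery for earth mover distance*, STOC 2011.
12. F. Krahmer, R. Ward, *Stable and robust sampling strategies for compressive imaging*, IEEE Trans. Image Process. 23 (2014).
13. J. Matoušek, *Using the Borsuk–Ulam Theorem*, Springer, 2003.
14. M. Mauritz, B. Wirth, *Convergence of Poisson point processes and of optimal transport regularization with application in variational analysis of PET reconstruction*, arXiv:2407.17135.
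15. S. D. Mis, M. V. de Hoop, *Measure flow path recovery in Bayes Hilbert spaces*, arXiv:2603.20329.
16. C. Poon, N. Keriven, G. Peyré, *The geometry of off-the-grid compressed sensing*, arXiv:1802.08464.
17. M. Rudelson, R. Vershynin, *On sparse reconstruction from Fourier and Gaussian measurements*, Comm. Pure Appl. Math. 61 (2008).
18. C. J. Stone, *Optimal global rates of convergence for nonparametric regression*, Ann. Statist. 10 (1982).
19. G. Tang, B. Bhaskar, P. Shah, B. Recht, *Compressed sensing off the grid*, IEEE Trans. Inform. Theory 59 (2013).
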